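\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,booktabs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\mathrm{na}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}

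\title[PSC K\"ahler metrics by Monge--Amp\`ere iteration]{Shifted \(K\)-stability and positive scalar curvature by Monge--Amp\`ere iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sha's theorem that shifted \(K^\beta\)-stability characterizes the K\"ahler classes containing a metric of positive scalar curvature. The metric is obtained by solving finitely many Monge--Amp\`ere equations, and the argument also determines the best lower bound for the scalar curvature in any K\"ahler class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Canonical metrics and \(K\)-stability}

The variational approach to constant scalar curvature K\"ahler (cscK) metrics has an analytic half and a geometric half. The first relates existence to coercivity of the Mabuchi functional \(M\). It rests on the convexity theorem of Berman--Berndtsson \cite{BB17} and the a priori estimates of Chen--Cheng \cite{CC21}. The second relates coercivity to degenerations of the manifold, and was developed by Berman--Boucksom--Jonsson \cite{BBJ21}, Li \cite{Li22} and Boucksom--Jonsson \cite{BJ25}, and for transcendental classes by Mesquita-Piccione \cite{MP24}. Darvas--Zhang \cite{DZ25,DZ26} introduced approximations \(M^\beta\) of \(M\) whose coercivity can be read off from test configurations. For \(M\) itself on a polarized manifold, the corresponding statement is due to Trusiani \cite{Tru26}.

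\subsection{Positive scalar curvature K\"ahler metrics}

Sha carried both halves over to positive scalar curvature (PSC). Let \(\alpha\) be a K\"ahler class on a compact connected K\"ahler manifold \(X\), let \(s\) be its average scalar curvature, and let \(J\) be Aubin's functional. For \(s>0\), it is shown in \cite{ShaVar} that \(\alpha\) contains a PSC metric exactly when \(F:=M+sJ\) is coercive. The proof solves the fourth-order equation \(S(\omega_u)\omega_u^n=\Omega\) by a continuity method. In \cite{Sha}, this is combined with the quantization theory of \cite{DZ25} and the non-Archimedean theory of \cite{MP24} to give a criterion in terms of test configurations. We prove that criterion without using any of these results.

\subsection{Main results}

Put \(F^\beta:=M^\beta+sJ\). For a K\"ahler test configuration \(\cT\), write \(F^\beta(\cT)\) and \(J(\cT)\) for the slopes along its geodesic ray; the definitions are recalled in \S\ref{sec:stability}. Following \cite{Sha}, call \((X,\alpha)\) \emph{shifted \(K^\beta\)-stable} if one constant \(\delta>0\) satisfies \(F^\beta(\cT)\ge\delta J(\cT)\) for all \(\cT\), and set
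\[
 \sigma(X,\alpha):=\sup_{\beta>0}\ \inf_{J(\cT)>0}\frac{F^\beta(\cT)}{J(\cT)}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{Sha}}]\label{thm:main}
For a real K\"ahler class \(\alpha\) with \(s>0\), the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some K\"ahler metric in \(\alpha\) has positive scalar curvature;
\item there is \(\beta>0\) for which \((X,\alpha)\) is shifted \(K^\beta\)-stable;
\item \(\sigma(X,\alpha)>0\).
\end{enumerate}
\end{theorem}

Our argument compares everything with the number
\[
 \lambda:=\sup\{c\in\mathbb R: F-cJ\text{ is bounded below on smooth K\"ahler potentials}\}.
\]
At no extra cost it gives a quantitative statement, valid for either sign of \(s\).

\begin{theorem}\label{thm:formula}
For every K\"ahler class \(\alpha\), we have \(\sigma(X,\alpha)=\lambda\) and
\begin{equation}\label{eq:formula}
 \sup_{\omega'\in\alpha}\ \min_X S(\omega')=\min\{\sigma(X,\alpha),s\},
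\end{equation}
where \(\omega'\) runs over the K\"ahler metrics in \(\alpha\).
\end{theorem}

As far as we know, \eqref{eq:formula} is new. It is a scalar curvature analogue of Sz\'ekelyhidi's description of the greatest Ricci lower bound \cite{Sze11}.

The second theorem of \cite{Sha} concerns a polarized manifold \((X,L)\) and the infimum \(\widehat\sigma(X,L)\) of \((M_\na+sJ_\na)/J_\na\) over the finite-energy non-Archimedean potentials with \(J_\na>0\).

\begin{corollary}[{\cite[Theorem 1.2]{Sha}}]\label{cor:polarized}
We have \(\sigma(X,2\pi c_1(L))=\widehat\sigma(X,L)\).
\end{corollary}

For this corollary we quote the slope formula of \cite{BJ25}, as \cite{Sha} does. Theorems \ref{thm:main} and \ref{thm:formula} do not depend on it.

\subsection{The method and its sources}

The main observation is that positivity of the scalar curvature follows from an inequality between volume forms. Suppose that \(\omega'\) and \(\eta':=\omega'+\beta^{-1}\Ric(\omega')\) are both K\"ahler. The arithmetic--geometric mean inequality gives
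\[
 S(\omega')=\beta(\operatorname{tr}_{\omega'}\eta'-n)\ge n\beta\bigl((\eta'^n/\omega'^n)^{1/n}-1\bigr),
\]
so it is enough to arrange \(\eta'^n>\omega'^n\). We do this by solving alternately for \(\eta'\) with Yau's theorem and for \(\omega'\) with the Aubin--Yau theorem. Because the desired inequality is strict, finitely many steps suffice, and no derivative estimates along the sequence are needed. The price is that we do not solve \(S(\omega_u)\omega_u^n=\Omega\), which Theorem \ref{thm:main} does not require.

The second observation is that the \(\beta\)-entropy is an infimal convolution of the entropy (Lemma \ref{lem:infconv}). This gives both the lower and the upper bounds on \(F^\beta\) that we need.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.22\textwidth}p{0.38\textwidth}p{0.31\textwidth}@{}}
\toprule
Implication & Input in \cite{Sha} & Argument here\\
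\midrule
Coercive \(\Rightarrow\) PSC & Continuity method for a fourth-order equation \cite{ShaVar} & Monge--Amp\`ere iteration (Proposition \ref{prop:existence})\\
Coercive \(\Rightarrow\) stable & Quantization estimates \cite{DZ25} & Infimal convolution (Proposition \ref{prop:lower})\\
Stable \(\Rightarrow\) coercive & Approximation of rays \cite{MP24} and continuity of radial \(M^\beta\) \cite{DZ25} & Jensen's inequality and one multiplier ideal (Proposition \ref{prop:upper})\\
\bottomrule
\end{tabular}
\caption{The three steps that are replaced.}
\end{table}

Several ideas are borrowed. The iteration is modelled on Rubinstein's Ricci iteration \cite{Rub08} and its variational treatment in \cite{BBEGZ19}, and its two equations resemble the coupled K\"ahler--Einstein system of \cite{HWN19}. The map \(w\mapsto w^\beta\) comes from \cite{Ber19,DZ25}. Lemma \ref{lem:infconv} is an instance of Berman's duality between Ding-type and Mabuchi-type functionals \cite{Ber13}, and its equality case is \cite[Proposition 3.6]{DZ25}. Lemma \ref{lem:negligible} is a weak form of estimates in \cite{BBGZ13,BBJ21}, proved by the same integration by parts. Limits of destabilizing segments appear in \cite{DH17,BBJ21}, and their approximation by multiplier ideals in \cite{BBJ21,MP24}. Playing the entropy against the integrability supplied by a multiplier ideal is Li's idea \cite{Li22}. Proposition \ref{prop:necessary} is the convexity argument that is also used in \cite{ShaVar}.

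\section{Preliminaries}

\subsection{Energy functionals}

Let \(n=\dim X\) and \(dd^c=\sqrt{-1}\partial\bar\partial\). Fix a K\"ahler metric \(\omega\in\alpha\), put \(\rho:=\Ric(\omega)\), and choose \(A>0\) with \(-A\omega\le\rho\le A\omega\). We write \(\fint\) for \(\int_X\) divided by \(\int_X\omega^n\), so that \(s=n\fint\rho\wedge\omega^{n-1}\). For a K\"ahler form \(\theta\), let \(\theta_u:=\theta+dd^cu\), let \(\cH_\theta\) be the space of smooth \(u\) with \(\theta_u>0\), and put
\[
 E_\theta(u):=\frac1{n+1}\sum_{j=0}^n\fint u\,\theta_u^j\wedge\theta^{n-j}.
\]
This functional is increasing and concave, with differential \(\xi\mapsto\fint\xi\,\theta_u^n\). We abbreviate \(\cH=\cH_\omega\) and \(E=E_\omega\).

Let \(\cP\supset\cH\) consist of the \(\omega\)-psh functions with bounded Laplacian. On \(\cP\) define
\begin{align*}
 J(u)&:=\fint u\,\omega^n-E(u), & R(u)&:=\sum_{j=0}^{n-1}\fint u\,\rho\wedge\omega_u^j\wedge\omega^{n-1-j},\\
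 \Ent(u)&:=\fint\log\frac{\omega_u^n}{\omega^n}\,\omega_u^n, & B(u)&:=R(u)-s\fint u\,\omega^n.
\end{align*}
The Chen--Tian formula reads \(M=\Ent-R+sE\), so
\[
 F=\Ent-B.
\]
We also use Aubin's functional based at \(v\in\cP\). With \(f=u-v\), it is
\begin{equation}\label{eq:Jv}
 J_v(u):=E(v)-E(u)+\fint f\,\omega_v^n
 =\sum_{j=0}^{n-1}\frac{j+1}{n+1}\fint df\wedge d^cf\wedge\omega_v^j\wedge\omega_u^{n-1-j}\ge0.
\end{equation}
The quantities \(J\), \(B\), \(\Ent\) and \(J_v(u)\) are unchanged by adding constants to the potentials. If \(\sup u=0\), then \(\fint|u|\,\omega^n\le C\), and hence \(J(u)=-E(u)+O(1)\). A change of reference metric alters \(M\) and \(J\) by bounded amounts, so \(\lambda\) depends only on \(\alpha\). Finally, Jensen's inequality gives \(\Ent\ge0\) and, for bounded \(g\),
\begin{equation}\label{eq:Jensen}
 \fint g\,\omega_v^n\le\Ent(v)+\log\fint e^g\omega^n.
\end{equation}

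\subsection{Classical results}

Apart from basic pluripotential theory \cite{GZ17} and equivariant resolution of singularities \cite{Wlo09}, we use the following five facts. Forms on \(X\) and \(\Pj^1\) are identified with their pullbacks. A path \((u_t)\) is identified with the \(S^1\)-invariant function \((x,z)\mapsto u_t(x)\), where \(t=-\log|z|^2\).

\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=*,itemsep=3pt]
\item\label{T:Yau} \cite{Aub78,Yau78} Every smooth positive volume form of mass \(\int_X\theta^n\) equals \(\theta_w^n\) for some \(w\in\cH_\theta\). For \(\beta>0\) and any smooth function \(w\), there is a unique \(w^\beta\in\cH\) with
\[
 \omega_{w^\beta}^n=e^{\beta(w^\beta-w)}\omega^n.
\]
We have \(0^\beta=0\), and the maximum principle gives
\begin{equation}\label{eq:max}
 \min(w_1-w_2)\le w_1^\beta-w_2^\beta\le\max(w_1-w_2).
\end{equation}

\item\label{T:Kol} \cite[\S4]{Kol03} Let \(w_1,w_2\in\cH_\theta\) satisfy \(\theta_{w_i}^n=g_i\theta^n\) and \(\|g_i\|_{L^2}\le C\). Then \(\osc(w_1-w_2)\le C'\|g_1-g_2\|_{L^1}^{\nu}\), with \(\nu=\nu(n)>0\) and \(C'=C'(X,\theta,C)\).

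\item\label{T:Skoda} \cite{Zer01}, \cite[Proposition 1.4]{BBEGZ19} For any \(p,C>0\), the integrals \(\fint e^{-pu}\omega^n\) are uniformly bounded over all \(u\in\cP\) with \(\sup u=0\) and \(J(u)\le C\).

\item\label{T:geod} \cite{Che00}, \cite[Theorem 1.1 and Lemma 3.5]{BB17} For \(\psi\in\cH\) and \(\tau>0\), the largest \(\omega\)-psh path \((u_t)_{0\le t\le\tau}\) from \(0\) to \(\psi\), called the geodesic, lies in \(\cP\) and is convex in \(t\). Along it, \(E(u_t)=t\fint\dot u_0\,\omega^n\), the function \(M(u_t)\) is convex, and \(M(\psi)\ge\tau\fint(s-S(\omega))\,\dot u_0\,\omega^n\).

\item\label{T:Dem} \cite[Proposition 3.7 and its proof, Corollary 6.4]{Dem92} Let \((Y,\gamma)\) be compact K\"ahler, \(\theta\) a smooth closed real \((1,1)\)-form and \(W\) a \(\theta\)-psh function. Let \(\mathcal I(mW)\) be the ideal of holomorphic germs \(g\) with \(|g|^2e^{-mW}\) locally integrable; such ideals are coherent on any complex manifold, by Nadel's theorem. Given \(\eps>0\), for all large \(m\) there is a \((\theta+\eps\gamma)\)-psh function \(W_m\ge W\) which locally equals \(\frac1m\log\sum|g_i|^2+O(1)\), where the \(g_i\) generate \(\mathcal I(mW)\). Also, a closed positive \((1,1)\)-current on \(Y\) with bounded local potentials has nef class.
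\end{enumerate}

\subsection{An energy estimate}

In this subsection \(u,v\in\cP\) satisfy \(\sup u=\sup v=0\), and
\[
 N:=1+J(u)+J(v),\qquad f:=u-v,\qquad h:=\tfrac12(u+v).
\]
If \(P\) is a product of \(n\) factors from \(\{\omega,\omega_u,\omega_v\}\), then
\begin{equation}\label{eq:mixed}
 \fint(|u|+|v|)\,P\le-CE(h)\le CN.
\end{equation}
Indeed, \(|u|+|v|=-2h\) and \(\omega_u,\omega_v\le2\omega_h\), and \(E\) is concave. The bound \(CN\) persists, in absolute value, when \(\rho\) is allowed among the factors. In particular \(|B|\le C(1+J)\).

Call a quantity \(Q(u,v)\) \emph{negligible} if for each \(\delta>0\) there is \(K\), independent of \(u\) and \(v\), such that
\[
 |Q(u,v)|\le\delta N+K(J_v(u)+1).
\]
Negligible quantities form a vector space. If \(b\ge0\) is negligible, so is \(\sqrt{bN}\), because \(\sqrt{bN}\le\delta N+b/(4\delta)\).

\begin{lemma}\label{lem:negligible}
The quantities \(J(u)-J(v)\), \(B(u)-B(v)\) and \(\fint u\,(\omega_u^n-\omega_v^n)\) are negligible.
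\end{lemma}

\begin{proof}
Let \(P\) denote any product of \(n-1\) factors from \(\{\omega,\omega_u,\omega_v\}\). For \(g\in\{u,v,h\}\), integration by parts and \eqref{eq:mixed} give
\begin{equation}\label{eq:gradient}
 \fint dg\wedge d^cg\wedge P\le\fint|g|\,\omega_g\wedge P\le CN.
\end{equation}
Put \(b_k:=\fint df\wedge d^cf\wedge\omega^k\wedge\omega_h^{n-1-k}\). By \eqref{eq:Jv}, \(b_0\le(n+1)J_v(u)\). For \(k\le n-2\), Stokes' theorem gives
\[
 b_k-b_{k+1}=\fint df\wedge d^ch\wedge(\omega_u-\omega_v)\wedge\omega^k\wedge\omega_h^{n-2-k}.
\]
Apply the Cauchy--Schwarz inequality to the \(\omega_u\) and \(\omega_v\) terms separately. Using \(\omega_u,\omega_v\le2\omega_h\) and \eqref{eq:gradient}, we get \(b_{k+1}\le b_k+C\sqrt{b_kN}\). By induction every \(b_k\) is negligible, and therefore so is \(\fint df\wedge d^cf\wedge P\). One more application of Cauchy--Schwarz shows that
\begin{equation}\label{eq:swap}
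 \fint f\,dd^cg\wedge P=-\fint df\wedge d^cg\wedge P\quad\text{is negligible for }g\in\{u,v\}.
\end{equation}
This remains true if one factor of \(P\) is replaced by \(\rho\), since \(0\le\rho+A\omega\le2A\omega\).

The third quantity of the lemma is \(\sum_j\fint f\,dd^cu\wedge\omega_u^j\wedge\omega_v^{n-1-j}\), so it is negligible. For the other two, write
\[
 E(u)-E(v)=\frac1{n+1}\sum_{j=0}^n\fint f\,\omega_u^j\wedge\omega_v^{n-j},\qquad
 R(u)-R(v)=\sum_{j=0}^{n-1}\fint f\,\rho\wedge\omega_u^j\wedge\omega_v^{n-1-j}.
\]
By \eqref{eq:swap}, replacing the factors \(\omega_u,\omega_v\) by \(\omega\) one at a time makes a negligible error. What remains is bounded, as \(\fint|f|\,\omega^n\le C\).
\end{proof}

\begin{corollary}\label{cor:coercive}
Let \(c<\lambda\) and let \(Q\) be negligible. There are \(\delta,K>0\) such that, for all \(u,v\in\cH\) with supremum zero,
\[
 \Ent(v)+KJ_v(u)-B(u)-cJ(u)+Q(u,v)\ge\delta N-K.
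\]
\end{corollary}

\begin{proof}
Choose \(\delta>0\) with \(c+4\delta<\lambda\), so that \(F(v)-cJ(v)\ge4\delta J(v)-C\). By Lemma \ref{lem:negligible}, the difference between \(\Ent(v)-B(u)-cJ(u)+Q\) and \(F(v)-cJ(v)\) is negligible. So is the difference between \(4\delta J(v)-C\) and \(2\delta N\). The total error is at most \(\delta N+K(J_v(u)+1)\) for some \(K\).
\end{proof}

\section{Shifted \(K^\beta\)-stability}\label{sec:stability}

\subsection{The \(\beta\)-entropy as an infimal convolution}

By definition \cite{DZ25,Sha}, \(F^\beta=\Ent^\beta-B\), where
\begin{equation}\label{eq:Entbeta}
 \Ent^\beta(u):=\sup_{\psi\in\cH}\Bigl\{-\log\fint e^{\beta(\psi-u)}\omega^n+\beta\bigl(E(\psi)-E(u)\bigr)\Bigr\}.
\end{equation}
Allowing \(\psi\) of finite energy gives the same supremum, by decreasing approximation. For \(v\in\cP\), \(\psi\in\cH\) and a smooth function \(w\), put
\[
 \Ent(v\,|\,\psi):=\fint\log\frac{\omega_v^n}{\omega_\psi^n}\,\omega_v^n\ge0,\qquad
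 G(v,w):=\Ent(v)+\beta\Bigl(E(v)+\fint(w-v)\,\omega_v^n\Bigr).
\]

\begin{lemma}\label{lem:infconv}
We have
\begin{equation}\label{eq:gain}
 G(v,w)\ge G(w^\beta,w)+\Ent(v\,|\,w^\beta),
\end{equation}
and, for \(u\in\cH\),
\begin{equation}\label{eq:infconv}
 \Ent^\beta(u)=\min_{v\in\cP}\bigl\{\Ent(v)+\beta J_v(u)\bigr\}.
\end{equation}
The minimum is attained at \(v=u^\beta\in\cH\).
\end{lemma}

\begin{proof}
The equation for \(w^\beta\) gives \(\Ent(v)=\Ent(v\,|\,w^\beta)+\beta\fint(w^\beta-w)\,\omega_v^n\). Therefore
\[
 G(v,w)=\beta E(w^\beta)+\Ent(v\,|\,w^\beta)+\beta J_v(w^\beta),
\]
which implies \eqref{eq:gain}. Next, by \eqref{eq:Jensen} with \(g=\beta(\psi-u)\), the expression in braces in \eqref{eq:Entbeta} is at most
\[
 \Ent(v)+\beta J_v(u)-\beta J_v(\psi)\le\Ent(v)+\beta J_v(u).
\]
For \(\psi=v=u^\beta\), that expression and this upper bound both equal \(\beta(E(u^\beta)-E(u))\).
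\end{proof}

\subsection{K\"ahler test configurations and the threshold}

A \emph{K\"ahler test configuration} \(\cT=(\cX,\cA)\) \cite{DR17,SD18} consists of the following data. The space \(\cX\) is normal and compact, with a \(\C^*\)-action, a flat equivariant map onto \(\Pj^1\), and an equivariant identification of \(\cX\setminus\cX_0\) with \(X\times(\Pj^1\setminus\{0\})\). The invariant Bott--Chern class \(\cA\) restricts to \(\alpha\) on this open set, and becomes K\"ahler after adding a multiple of the class of \(\omega_\FS:=dd^c\log(1+|z|^2)\).

We recall how its geodesic ray \((u_t^\cT)\) is specified \cite[\S\S3--4]{SD18}. On a smooth model dominating \(\cX\) and \(X\times\Pj^1\), one has \(\cA=\alpha-\{D\}\) for a real divisor \(D\) supported in the central fibre. Here \(\{D\}=2\pi c_1(D)\), and \(\log|s_D|^2\) will denote the corresponding combination of logarithms of norms of defining sections. The ray is the geodesic ray from \(0\) which equals \(\log|s_D|^2+O(1)\) near the central fibre. The slopes are
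\[
 F^\beta(\cT):=\liminf_{t\to\infty}\frac{F^\beta(u_t^\cT)}t,\qquad J(\cT):=\lim_{t\to\infty}\frac{J(u_t^\cT)}t.
\]
Adding a linear function of \(t\) to the ray, or rescaling \(t\), does not affect stability or \(\sigma\).

An \(S^1\)-invariant relatively K\"ahler form in \(\cA\) gives, by the \(dd^c\)-lemma on the smooth model, a path \(\varphi_t\in\cH\) which also equals \(\log|s_D|^2+O(1)\). We call \((\varphi_t)\) the \emph{smooth potentials} of \(\cT\). The difference \(\varphi_t-u_t^\cT\) is uniformly bounded, and \(J\), \(B\) and \(\Ent^\beta\) are Lipschitz in the supremum norm. Hence both slopes can be computed along \((\varphi_t)\).

\begin{proposition}\label{prop:lower}
If \(c<\lambda\) and \(\beta\) is large, then \(F^\beta(\cT)\ge cJ(\cT)\) for every \(\cT\). In particular \(\sigma(X,\alpha)\ge\lambda\).
\end{proposition}

\begin{proof}
Take \(K\) from Corollary \ref{cor:coercive} with \(Q=0\), and let \(\beta\ge K\). For \(u\in\cH\) and \(v=u^\beta\), formula \eqref{eq:infconv} gives
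\[
 F^\beta(u)-cJ(u)=\Ent(v)+\beta J_v(u)-B(u)-cJ(u)\ge-K.
\]
Put \(u=\varphi_t\), divide by \(t\) and let \(t\to\infty\).
\end{proof}

For the reverse inequality we must construct test configurations. Let \(\Delta\) be the unit disc.

\begin{lemma}\label{lem:approx}
Let \(U=(u_t)\le0\) be an \(S^1\)-invariant \(\omega\)-psh function on \(X\times\Delta\). Assume that \(e^{-pU}\) is locally integrable off \(X\times\{0\}\) for all \(p>0\). Then, for each integer \(p\ge1\), there is a K\"ahler test configuration whose smooth potentials satisfy
\begin{equation}\label{eq:approx}
 u_t\le\varphi_t+\frac tp+O(1)\quad(t\ge1),\qquad
 \int_1^\infty e^{-2t}\Bigl(\fint e^{p(\varphi_t-u_t)}\omega^n\Bigr)dt<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let \(O:=X\times\{|z|^2\le e^{-1}\}\), the region where \(t\ge1\).

\emph{Step 1: extension to \(X\times\Pj^1\).} The coherent ideal \(\mathcal I(2pU)\) vanishes only on \(X\times\{0\}\). By the Nullstellensatz, it contains \(z^{2pq}\) over \(O\) for some integer \(q\ge1\). Define
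\[
 \widetilde U:=\max\{U,q\log|z|^2\}\ \text{ for }|z|<1,\qquad \widetilde U:=q\log|z|^2\ \text{ for }|z|\ge1.
\]
This is \(\omega\)-psh on \(X\times\C\), since \(U\le0\). The function \(e^{2p(\widetilde U-U)}\le1+|z|^{4pq}e^{-2pU}\) is integrable on \(O\). Moreover, \(W:=\widetilde U-q\log(1+|z|^2)\) extends to an \((\omega+q\omega_\FS)\)-psh function on \(X\times\Pj^1\), locally bounded off \(X\times\{0\}\).

\emph{Step 2: regularization.} Apply \ref{T:Dem} to \(W\), with \(\gamma=\omega+\omega_\FS\), \(\eps=1/(p(2q+1))\) and a large \(m\ge2p\). Put \(\Psi:=W_m+q\log(1+|z|^2)\). On \(O\) we have
\[
 \max\{U,-qt\}=\widetilde U\le\Psi\le C.
\]
By the definition of \(\mathcal I(mW)\), the function \(e^{2p(\Psi-\widetilde U)}\le e^{m(W_m-W)}\) is integrable on \(O\). Together with Step 1 and Cauchy--Schwarz, this shows that \(e^{p(\Psi-U)}\) is integrable on \(O\).

\emph{Step 3: the test configuration.} The ideal \(\mathcal I(mW)\) is \(S^1\)-invariant, hence \(\C^*\)-invariant, and it vanishes only on \(X\times\{0\}\). Principalize it by a sequence \(\cX\to X\times\Pj^1\) of blowups with smooth invariant centres over \(z=0\). It becomes \(\mathcal O(-D_m)\) for an effective divisor \(D_m\). Removing the divisorial part from the pullback of \(\omega+q\omega_\FS+\eps\gamma+dd^cW_m\) leaves a positive current with bounded local potentials. So the class
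\[
 (1+\eps)\alpha+(q+\eps)\{\omega_\FS\}-\tfrac1m\{D_m\}
\]
is nef. As on any iterated blowup, \(\{\gamma\}-\{Z\}\) is K\"ahler for some effective real divisor \(Z\) supported in \(\cX_0\). After scaling \(Z\) down, we may assume \(Z\le\cX_0\), so that \(-t-C\le\log|s_Z|^2\le C\) over \(O\). Adding \(\eps(\{\gamma\}-\{Z\})\) to the nef class gives a K\"ahler class. Thus
\[
 \cA:=\alpha-\{D\},\qquad D:=\frac{m^{-1}D_m+\eps Z}{1+2\eps},
\]
defines a K\"ahler test configuration. Its smooth potentials satisfy
\[
 (1+2\eps)\varphi_t=\Psi+\eps\log|s_Z|^2+O(1)
\]
over \(O\). Therefore \(|\varphi_t-\Psi|\le(2q+1)\eps t+O(1)=t/p+O(1)\). Now \eqref{eq:approx} follows from Step 2, because the area element of \(\Delta\) is a constant multiple of \(e^{-t}\,dt\,d\arg z\).
\end{proof}

\begin{proposition}\label{prop:upper}
We have \(\sigma(X,\alpha)\le\lambda\).
\end{proposition}

\begin{proof}
Fix \(c>\lambda\) and \(\beta>0\). It suffices to show that \(\inf_{J(\cT)>0}F^\beta(\cT)/J(\cT)\le c\).

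\emph{Step 1: destabilizing segments.} Choose \(\psi_j\in\cH\) with \(\sup\psi_j=0\) and \((F-cJ)(\psi_j)\to-\infty\). Since \(F\ge-C(1+J)\), we have \(\tau_j:=-E(\psi_j)\to\infty\). Since \(J(\psi_j)=\tau_j+O(1)\), we have \(M(\psi_j)\le(c-s)\tau_j\) for large \(j\).

Let \((u_{j,t})_{0\le t\le\tau_j}\) be the geodesic from \(0\) to \(\psi_j\). It lies above the constant path \(\psi_j\) and below \(0\), so \(\sup u_{j,t}=0\). By \ref{T:geod}, \(E(u_{j,t})=-t\) and \(M(u_{j,t})\le(c-s)t\). Using \(\Ent=F+B\), we obtain
\begin{equation}\label{eq:segments}
 |J(u_{j,t})-t|\le C_0,\qquad F(u_{j,t})\le ct+C_0,\qquad \Ent(u_{j,t})\le C_0(t+1),
\end{equation}
with \(C_0\) independent of \(j\) and \(t\).

A subsequence of these paths converges in \(L^1_{\mathrm{loc}}(X\times\Delta^*)\) to an \(S^1\)-invariant \(\omega\)-psh function \(U=(u_t)\le0\), which extends across \(z=0\). After a further extraction, \(u_{j,t}\to u_t\) in \(L^1(X)\) for almost every \(t\). By \ref{T:Skoda} and Fatou's lemma, \(U\) satisfies the hypothesis of Lemma \ref{lem:approx}.

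\emph{Step 2: comparison with a test configuration.} Given \(p\), let \(\cT\) and \((\varphi_t)\) be as in that lemma. Below, \(O(1)\) terms may depend on \(p\) but not on \(t\) or \(j\). By \eqref{eq:approx}, there are arbitrarily large \(t\) such that \(u_{j,t}\to u_t\) in \(L^1\) and \(\fint e^{p(\varphi_t-u_t)}\omega^n<e^{2t}\). Fix such a \(t\ge1\), and put \(v:=u_{j,t}\) with \(j\) large. Then
\[
 v\le\varphi_t+\frac tp+O(1),\qquad \fint e^{p(\varphi_t-v)}\omega^n\le e^{2t}.
\]
The first bound is Hartogs' lemma. The second holds because the functions \(e^{-pu_{j,t}}\) are bounded in \(L^2\) by \ref{T:Skoda}, hence uniformly integrable. Monotonicity of \(E\), and \eqref{eq:Jensen} with \(g=p(\varphi_t-v)\), now give
\begin{equation}\label{eq:close}
\begin{split}
 J_v(\varphi_t)&=E(v)-E(\varphi_t)+\fint(\varphi_t-v)\,\omega_v^n\\
 &\le\frac tp+\frac{\Ent(v)+2t}p+O(1)\le\frac{(C_0+3)t}p+O(1).
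\end{split}
\end{equation}

\emph{Step 3: the slopes.} Put \(Q:=|J(\varphi_t)-J(v)|+|B(\varphi_t)-B(v)|\), and let \(0<\delta<1/5\). Lemma \ref{lem:negligible} gives \(K\), independent of \(p\), with
\[
 Q\le\delta\bigl(1+2J(v)+Q\bigr)+K\bigl(J_v(\varphi_t)+1\bigr).
\]
Hence \(Q\le4\delta t+2KJ_v(\varphi_t)+O(1)\). Choose \(p\ge(2K+\beta)(C_0+3)/\delta\). Then \eqref{eq:close} gives \(Q+\beta J_v(\varphi_t)\le5\delta t+O(1)\). By \eqref{eq:infconv} and \eqref{eq:segments},
\[
 F^\beta(\varphi_t)\le F(v)+\beta J_v(\varphi_t)+Q\le(c+5\delta)t+O(1),\qquad
 |J(\varphi_t)-t|\le5\delta t+O(1).
\]
This holds for arbitrarily large \(t\), so \(F^\beta(\cT)\le c+5\delta\) and \(|J(\cT)-1|\le5\delta\). Let \(\delta\to0\).
\end{proof}

\section{PSC K\"ahler metrics}

\subsection{From scalar curvature to coercivity}

\begin{proposition}\label{prop:necessary}
Every K\"ahler metric \(\omega'\in\alpha\) satisfies \(\min_XS(\omega')\le\lambda\).
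\end{proposition}

\begin{proof}
We may take \(\omega'=\omega\) as the reference metric. Put \(c:=\min S(\omega)\), and let \(\psi\in\cH\) have supremum zero. The geodesic \((u_t)_{0\le t\le1}\) from \(0\) to \(\psi\) has \(\dot u_0\le0\). By \ref{T:geod},
\[
 M(\psi)\ge\fint(s-S(\omega))\,\dot u_0\,\omega^n\ge(s-c)\fint\dot u_0\,\omega^n=(s-c)E(\psi).
\]
Hence \((F-cJ)(\psi)\ge(s-c)\fint\psi\,\omega^n\ge-C\).
\end{proof}

\subsection{The Monge--Amp\`ere iteration}

\begin{proposition}\label{prop:existence}
Let \(c<\min\{\lambda,s\}\). For every sufficiently large \(\beta\), there is \(v\in\cH\) with
\[
 S(\omega_v)>n\beta\bigl((1+c/\beta)^{1/n}-1\bigr).
\]
\end{proposition}

\begin{proof}
Put
\[
 \eps:=1/\beta,\qquad \eta:=\omega+\eps\rho,\qquad a:=1+c\eps,\qquad
 \kappa:=\fint\eta^n-a=(s-c)\eps+O(\eps^2).
\]
For large \(\beta\), the form \(\eta\) is K\"ahler and \(a,\kappa>0\). On \(\cH\times\cH_\eta\) consider
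\[
 \Phi(v,w):=G(v,w)-\frac\beta a\Bigl(E_\eta(w)-\kappa\fint w\,\omega^n\Bigr).
\]
By the choice of \(\kappa\), it is unchanged by adding a constant to \(v\) or to \(w\).

\emph{Step 1: \(\Phi\) is coercive.} Normalize \(\sup v=\sup w=0\). Since \(\eta\le(1+A\eps)\omega\), the function \(u:=w/(1+A\eps)\) belongs to \(\cH\). By \eqref{eq:Jv},
\[
 G(v,w)=\Ent(v)+\beta J_v(u)+\beta E(u)+A\fint u\,\omega_v^n.
\]
For fixed \(u\), the expression \(E_{\omega+\eps\rho}((1+A\eps)u)\) is a polynomial in \(\eps\). Its coefficients are combinations of integrals of \(u\) against products of \(\omega\), \(\omega_u\) and \(\rho\), so they are \(O(N)\) by \eqref{eq:mixed}. Computing the first two gives
\[
 E_\eta(w)=E(u)+\eps\Bigl(R(u)+A\fint u\,\omega_u^n\Bigr)+O(\eps^2N).
\]
Since \(\beta/a=\beta-c+O(\eps)\), we obtain
\[
 \Phi(v,w)=\Ent(v)+\beta J_v(u)-B(u)-cJ(u)-A\fint u\,(\omega_u^n-\omega_v^n)+O(\eps N).
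\]
The last integral is negligible by Lemma \ref{lem:negligible}. Corollary \ref{cor:coercive} therefore gives \(\delta,K>0\) such that, for all large \(\beta\),
\begin{equation}\label{eq:Phi}
 \Phi(v,w)\ge\tfrac12\delta N-K.
\end{equation}
Fix such a \(\beta\). From now on, constants may depend on it.

\emph{Step 2: alternating minimization.} Start from \(w_0=0\). Using \ref{T:Yau}, define \(v_k\in\cH\) and \(w_{k+1}\in\cH_\eta\) by
\begin{equation}\label{eq:iteration}
 v_k:=w_k^\beta,\qquad \eta_{w_{k+1}}^n=a\,\omega_{v_k}^n+\kappa\,\omega^n,\qquad \sup w_{k+1}=0.
\end{equation}
The middle equation has the correct total mass. It says that \(w_{k+1}\) is a critical point of the convex function \(\Phi(v_k,\cdot)\), hence a minimizer. Together with \eqref{eq:gain}, this gives
\[
 \Phi(v_{k+1},w_{k+1})+\Ent(v_k\,|\,v_{k+1})\le\Phi(v_k,w_{k+1})\le\Phi(v_k,w_k).
\]
By \eqref{eq:Phi}, the potentials \(u_k:=w_k/(1+A\eps)\) have bounded \(J\), and \(\Ent(v_k\,|\,v_{k+1})\to0\).

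\emph{Step 3: consecutive volume forms become uniformly close.} Let
\[
 f_k:=\omega_{v_k}^n/\omega^n=e^{\beta(v_k-w_k)}.
\]
By \eqref{eq:max} we have \(v_k\le0\), so \(f_k\le e^{-(\beta+A)u_k}\). Thus \((f_k)\) is bounded in \(L^2\) by \ref{T:Skoda}. Pinsker's inequality gives
\[
 \Bigl(\fint|f_{k+1}-f_k|\,\omega^n\Bigr)^2\le2\Ent(v_k\,|\,v_{k+1})\longrightarrow0.
\]
Now apply \ref{T:Kol} to the equations \(\eta_{w_{k+1}}^n=(af_k+\kappa)\omega^n\). Comparing \(w_k\) with \(0\) and with \(w_{k+1}\), we find that \(\osc w_k\le C\) and \(\osc(w_{k+1}-w_k)\to0\). By \eqref{eq:max},
\[
 |\log f_k|\le\beta\osc w_k,\qquad |\log f_{k+1}-\log f_k|\le\beta\osc(w_{k+1}-w_k).
\]
Hence \(f_{k+1}-f_k\to0\) uniformly.

\emph{Step 4: the curvature bound.} Since \(\kappa>0\), we can choose \(k\) with \(af_k+\kappa>af_{k+1}\) on \(X\). For \((v,w):=(v_{k+1},w_{k+1})\), the equations \eqref{eq:iteration} give
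\[
 \eta_w^n>a\,\omega_v^n,\qquad \Ric(\omega_v)=\rho-\beta\,dd^c(v-w)=\beta(\eta_w-\omega_v).
\]
As \(\eta_w>0\), the arithmetic--geometric mean inequality yields
\[
 S(\omega_v)=\beta(\operatorname{tr}_{\omega_v}\eta_w-n)>n\beta(a^{1/n}-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Propositions \ref{prop:lower} and \ref{prop:upper} give \(\sigma(X,\alpha)=\lambda\). The minimum of the scalar curvature is at most its average \(s\), and at most \(\lambda\) by Proposition \ref{prop:necessary}. Conversely, the bound in Proposition \ref{prop:existence} tends to \(c\) as \(\beta\to\infty\), and \(c<\min\{\lambda,s\}\) is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (i) holds, then \(\lambda>0\) by Proposition \ref{prop:necessary}, and Proposition \ref{prop:lower} with \(0<c<\lambda\) gives (ii). The definition of \(\sigma\) shows that (ii) implies (iii). If (iii) holds, the right side of \eqref{eq:formula} is positive because \(s>0\), which gives (i).
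\end{proof}

\section{The threshold of a polarized manifold}

Let \(\alpha=2\pi c_1(L)\), and let \((\cE^1,d_1)\) be the finite-energy completion of \(\cH\). The slope formula \cite[Theorem C]{BJ25}, together with \cite[\S6]{BBJ21}, says the following. Each finite-energy non-Archimedean potential is the direction of a geodesic ray in \(\cE^1\) along which \(M\) and \(J\) have slopes \(M_\na\) and \(J_\na\). Every geodesic ray with finite Mabuchi slope has such a direction. Consequently, \(\widehat\sigma(X,L)\) is the infimum of the ratio of the slopes of \(F\) and \(J\), taken over geodesic rays with positive \(J\)-slope.

\begin{proof}[Proof of Corollary \ref{cor:polarized}]
By Theorem \ref{thm:formula}, it is enough to show \(\widehat\sigma(X,L)=\lambda\).

Let \(c<\lambda\). Each point of \(\cE^1\) is a \(d_1\)-limit of smooth potentials along which \(M\) converges \cite{BDL17}. So \(F\ge cJ-C\) holds on \(\cE^1\), and taking slopes gives \(\widehat\sigma(X,L)\ge c\).

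Let \(c>\lambda\), and consider the segments in \eqref{eq:segments}. They have unit \(d_1\)-speed, because \(d_1(0,\psi_j)=-E(\psi_j)=\tau_j\). Sets of sup-normalized potentials with bounded entropy are relatively \(d_1\)-compact \cite[Theorem 2.17]{BBEGZ19}, and \(d_1\)-limits of geodesics are geodesics \cite[Proposition 1.11]{BDL17}. By Arzel\`a--Ascoli, a subsequence converges to a geodesic ray. Since \(J\) is continuous and \(F\) is lower semicontinuous, \eqref{eq:segments} shows that their slopes along this ray are \(1\) and at most \(c\), respectively. Hence \(\widehat\sigma(X,L)\le c\).
\end{proof}

\end{document}
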